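\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\FGUE}{\mathrm{F}_{\mathrm{GUE}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Darling--Erd\H{o}s theorem for last passage percolation\\ and the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the exponential last passage time from $(1,1)$ to $(n,n)$, normalized so that it converges to the GUE Tracy--Widom distribution. We prove that $\frac43(\max_{k\le n}X_k)^{3/2}-\log\log n$ converges to a Gumbel distribution. The same limit holds for the running maximum in time of the Kardar--Parisi--Zhang (KPZ) fixed point with the narrow-wedge initial condition. Both statements follow from sharp asymptotics for the probability of staying below a high level during a time window, uniformly in the length of the window. These asymptotics also determine the temporal persistence exponent at high levels. One constant of Pickands type governs all of the limits, and we express it through the KPZ fixed point started from a Brownian tent. Earlier results in the time direction were laws of the iterated logarithm. The proof follows the idea of Nissim and Zhang \cite{NZ22} of conditioning on a large height at a prior time and restarting the evolution there.
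\end{abstract}

\section{Introduction}
\subsection{Background on extreme values in the KPZ universality class.}

Attach independent exponential weights of mean one to the sites of $\mathbb{Z}^2$. Let $G(p\to q)$ be the largest total weight of an up-right path from $p$ to $q$, with both endpoints included. We write
\begin{equation}
G(a,b):=G((1,1)\to(a,b)),\qquad \sigma_n:=2^{4/3}n^{1/3},\qquad X_n:=\frac{G(n,n)-4n}{\sigma_n}.
\end{equation}
Johansson \cite{Jo00} proved that $X_n$ converges in law to the GUE Tracy--Widom distribution $\FGUE$. The whole family of passage times converges to the directed landscape $\LL(x,s;y,t)$ \cite{DOV22,DV21}, and $\rH(x,t):=\LL(0,0;x,t)$ is the KPZ fixed point \cite{MQR21} with the narrow-wedge initial condition.

This paper concerns the records of the sequence $X_n$ and of the process $t^{-1/3}\rH(0,t)$. For a random walk $S_k$ with centered steps of unit variance and finite third moment, there are two classical results. The law of the iterated logarithm describes the upper envelope of $S_k/\sqrt k$ to first order. The finer theorem of Darling and Erd\H{o}s \cite{DE56} says that
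\begin{equation}\label{eq:DE}
\sqrt{2\log\log n}\,\max_{k\le n}\frac{S_k}{\sqrt k}-2\log\log n-\frac12\log\log\log n
\end{equation}
converges to a Gumbel distribution.

The analogue of the first result is now well understood for KPZ models. Its study in last passage percolation was begun by Ledoux \cite{Led18} and continued in \cite{BGHK21}. It was proved in \cite{BBBK24} that, almost surely,
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}\frac{X_n}{(\log\log n)^{2/3}}=\Big(\frac34\Big)^{2/3}.
\end{equation}
Corresponding laws hold for the KPZ equation \cite{DG23} and for the KPZ fixed point \cite{DGL22}. More is known in the spatial direction. The growth of the extrema of the Airy processes was found in \cite{BB24}, and the maximum of the Airy$_1$ process has Gumbel fluctuations \cite{FL24,CP26}. The latter results use a Fredholm determinant for the probability of staying below a barrier on a spatial interval. We know of no such formula for a time interval. To our knowledge, no analogue of \eqref{eq:DE} in the time direction has been proved for a KPZ model.

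The missing information is how exceedances of a high level cluster in time. Nissim and Zhang \cite{NZ22} studied the KPZ fixed point conditioned on a large height $u$ at a prior time. They showed that the increment over a fixed later time is asymptotically that of a new narrow-wedge evolution started at the high point, and they computed the corrections of orders $u^{-1/2}$ and $u^{-1}$. Two mechanisms lie behind their result. A single particle accounts for the large height, and the composition law restarts the evolution near the high point. Conditioning at a later time was studied in \cite{LW24}. The field in a shrinking neighborhood of the high point was identified by Liu and Zhang \cite{LZ25}, and other regimes are treated in \cite{LLY26,BT26}.

We use the two mechanisms of \cite{NZ22} to determine the law of the running maximum. We split the event that a high level is exceeded according to the last exceedance. Every conditioning that then occurs is a conditioning on a large height at a prior time.

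\subsection{Main results.}
Let $B$ be a two-sided standard Brownian motion and let $\mathsf E$ be an exponential variable of rate $2$, with $B$, $\mathsf E$ and $\LL$ independent. Define
\begin{equation}\label{eq:tent}
\varphi(x):=\mathsf E+\sqrt2B(x)-2|x|,\qquad Y(t):=\max_{x\in\realR}\{\varphi(x)+\LL(x,0;0,t)\}.
\end{equation}
Thus $Y$ is the height at the origin of the KPZ fixed point started from the Brownian tent $\varphi$. For $\delta>0$ put
\begin{equation}\label{eq:Hdelta}
\HH_\delta:=\frac1\delta\,\prob\Big(Y(r\delta)\le\frac{r\delta}{3}\ \text{ for all integers } r\ge1\Big).
\end{equation}

\begin{thm}\label{thm:main}
The limit $\HH:=\lim_{\delta\downarrow0}\HH_\delta$ exists, and $0<\HH<\infty$. Set
\begin{equation}
\Theta(u):=\frac{\HH}{16\pi}\exp\Big(-\frac43u^{3/2}\Big).
\end{equation}
For every $\varepsilon\in(0,1)$ there is $u_0$ with the following property. If $u\ge u_0$, $S\ge u_0u^{-3/2}$ and $n\ge e^{u^2}$ are real numbers, then
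\begin{equation}\label{eq:mainLPP}
e^{-(1+\varepsilon)S\Theta(u)}\le\prob\Big(\max_{n\le k\le ne^S}X_k\le u\Big)\le e^{-(1-\varepsilon)S\Theta(u)}
\end{equation}
and
\begin{equation}\label{eq:mainFP}
e^{-(1+\varepsilon)S\Theta(u)}\le\prob\Big(\max_{1\le t\le e^S}t^{-1/3}\rH(0,t)\le u\Big)\le e^{-(1-\varepsilon)S\Theta(u)}.
\end{equation}
\end{thm}

\begin{rmk}
For fixed $S$, the bounds \eqref{eq:mainFP} give
\begin{equation}
\prob\Big(\max_{1\le t\le e^S}t^{-1/3}\rH(0,t)>u\Big)\sim\HH\,S\,u^{3/2}\,\big(1-\FGUE(u)\big),\qquad u\to\infty.
\end{equation}
This has the form of Pickands' theorem for stationary Gaussian processes \cite{Pic69}. A cluster of exceedances lasts for a time of order $u^{-3/2}$. Over a time $\tau$ the height fluctuates on the scale $\tau^{1/3}$, so $\tau=u^{-3/2}$ is exactly the scale at which the corrections in \cite{NZ22} become as large as the leading term.
\end{rmk}

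Theorem \ref{thm:main} places no upper bound on $S$. Taking $S\Theta(u)$ of order one gives the analogue of \eqref{eq:DE}.

\begin{thm}\label{thm:DE}
Let $M_n$ denote either $\max_{k\le n}X_k$ or $\max_{1\le t\le n}t^{-1/3}\rH(0,t)$. For every $y\in\realR$,
\begin{equation}
\lim_{n\to\infty}\prob\Big(\frac43(M_n)_+^{3/2}-\log\log n\le y\Big)=\exp\Big(-\frac{\HH}{16\pi}e^{-y}\Big).
\end{equation}
\end{thm}

Letting $S\to\infty$ first gives the temporal persistence exponent. Exponents of this kind have been measured in simulations and experiments \cite{KK99,TS12}, usually at the level of the mean height.

\begin{thm}\label{thm:persistence}
For all sufficiently large $u$ there is $\vartheta(u)\in(0,\infty)$ such that
\begin{equation}
\prob\big(\rH(0,t)\le ut^{1/3}\text{ for all }t\in[1,T]\big)=T^{-\vartheta(u)+o(1)},\qquad T\to\infty.
\end{equation}
Moreover, $\vartheta(u)\sim\Theta(u)$ as $u\to\infty$.
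\end{thm}

\begin{rmk}
Theorem \ref{thm:DE} locates $M_n$ in a window of width $(\log\log n)^{-1/3}$, while \eqref{eq:LIL} has precision $o((\log\log n)^{2/3})$. The statement for $X_k$ does not follow from the statement for $\rH$ by the scaling limit. The relevant events have probability of order $1/\log n$ on each dyadic block, so we must work on the lattice with a growing level.
\end{rmk}

\begin{rmk}
We do not evaluate $\HH$ in closed form. We also treat only the narrow-wedge initial condition and, on the lattice, only the diagonal direction.
\end{rmk}

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants whose values may change from line to line. We write $x_\pm=\max(\pm x,0)$ and
\begin{equation}
\bar G(a,b):=G(a,b)-2a-2b,\qquad \chi_N:=2^{5/3}N^{2/3}.
\end{equation}
Note that $\sigma_N^2=2\chi_N$ and $\sigma_N\chi_N=8N$. Concatenating paths gives the restart inequality
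\begin{equation}\label{eq:restart}
\bar G(a+a',b+b')\ge\bar G(a,b)+\bar G'(a',b'),
\end{equation}
where $\bar G'$ is computed from the weights in $(a,a+a']\times(b,b+b']$. The variable $\bar G'(a',b')$ has the law of $\bar G(a',b')$ and is independent of the weights outside this rectangle.

\subsection{Known estimates and the scaling limit.}
We use the following results.
\begin{enumerate}
\item[(P1)] Put $\mu_{m,n}=(\sqrt m+\sqrt n)^2$ and $\sigma_{m,n}=(\sqrt m+\sqrt n)(m^{-1/2}+n^{-1/2})^{1/3}$. Uniformly in $n/2\le m\le n$ and $s\ge0$, the function
\[
\prob\big(G(m,n)\le\mu_{m,n}+\sigma_{m,n}s\big)-\FGUE(s)
\]
and its derivative in $s$ are $O(n^{-2/3})$. Indeed, $G(m,n)$ has the law of the largest eigenvalue of a Laguerre unitary ensemble \cite{Jo00}, and the estimate is the leading-order case of \cite[Theorem 3.1]{Bor24} and \cite[Theorem 2.1]{Bor26}. The rate goes back to \cite{ElK06}. We also use the tail asymptotics (see \cite{BBD08})
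\begin{equation}\label{eq:TW}
1-\FGUE(s)\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}},\qquad \FGUE'(s)\sim\frac{e^{-\frac43s^{3/2}}}{8\pi s},\qquad s\to\infty.
\end{equation}
\item[(P2)] For all $n\ge1$ and $s\ge0$ we have $\prob(X_n\le-s)\le Ce^{-cs^3}$ \cite{LR10}.
\item[(P3)] For $0<v<w<1$,
\[
\EE\, e^{(w-v)G(a,b)}\le\Big(\frac wv\Big)^a\Big(\frac{1-v}{1-w}\Big)^b.
\]
Equality holds for the larger passage time obtained by adding boundary weights of rates $w$ and $1-v$ on the two axes \cite{Rai00,EJS23}.
\item[(P4)] Let $p=(\lfloor sN+x\chi_N\rfloor,\lfloor sN\rfloor)$ and $q=(\lfloor tN+y\chi_N\rfloor,\lfloor tN\rfloor)$. As $N\to\infty$, the function $\sigma_N^{-1}(G(p\to q)-2|q-p|_1)$ of $(x,s;y,t)$ converges in law to $\LL(x,s;y,t)$, uniformly on compact subsets of $\{s<t\}$ \cite{DV21}.
\end{enumerate}

\subsection{Explicit formula for the joint distribution.}
Fix $n$, and list the passage times to the right and top sides of the square $[1,n]^2$ as
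\begin{equation}
z_j:=G(n,n-j),\qquad z_{-j}:=G(n-j,n),\qquad 0\le j<n.
\end{equation}
The Robinson--Schensted--Knuth correspondence (see \cite{Jo00,OSZ14}) maps the weights in the square to an array $(\lambda^{(j)})_{|j|<n}$ with $\lambda^{(j)}\in[0,\infty)^{n-|j|}$ and $\lambda_1^{(j)}=z_j$. The array has the density
\begin{equation}\label{eq:RSK}
\exp\Big(-\sum_{l=1}^n\lambda_l^{(0)}\Big)\quad\text{on the set where}\quad \lambda^{(\pm j)}_l\ge\lambda^{(\pm(j+1))}_l\ge\lambda^{(\pm j)}_{l+1}\ \text{ for all } j\ge0,\ l\ge1.
\end{equation}
We need two standard facts about it. First, the volume of the interlacing patterns with a given top row $\mu\in\realR^m$ is
\begin{equation}\label{eq:vol}
V(\mu)=\frac{\Delta(\mu)}{\prod_{k=0}^{m-1}k!},\qquad \Delta(\mu):=\prod_{k<l}(\mu_k-\mu_l).
\end{equation}
Second, for $m=n-i$ each of the rows $\lambda^{(\pm i)}$ has the Laguerre density
\begin{equation}\label{eq:LUE}
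\frac{\Delta(\mu)^2\prod_{l=1}^m\mu_l^ie^{-\mu_l}}{\prod_{k=0}^{m-1}k!\,(k+i)!},\qquad \mu_1\ge\dots\ge\mu_m\ge0.
\end{equation}

\subsection{Explicit bound for the density of the profile.}
The next proposition separates the top particle from all the others. It is our substitute for the one-particle term that dominates the series in \cite{NZ22}. Bounds of a related kind for the Airy line ensemble were obtained by Dauvergne \cite{Dau24} by a different method.

\begin{prop}\label{prop:density}
Let $1\le i\le n-2$, and let $f$ be the density of $G(n-i,n)$. Define $\kappa(z)=0$ for $z\le0$ and
\begin{equation}\label{eq:kappa}
\kappa(z):=\Big(f(z)\prod_{k=1}^i\frac{4(n-k)}{z}\Big)^{1/2}\qquad\text{for } z>0.
\end{equation}
Then $\kappa$ is log-concave, and the joint density $\pi$ of $(z_{-i},\dots,z_i)$ satisfies
\begin{equation}\label{eq:density}
\pi\le q\cdot\kappa(z_i)\,\kappa(z_{-i}),\qquad q:=\prod_{\pm}\prod_{j=1}^i\frac12e^{-(z_{\pm(j-1)}-z_{\pm j})/2}\,\one\{z_{\pm(j-1)}\ge z_{\pm j}\}.
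\end{equation}
\end{prop}

\begin{proof}
Put $m=n-i$. For a decreasing vector $\mu\in\realR^{m-1}$ define
\[
Q(z,\mu):=\frac{\one\{z\ge\mu_1\}}{(m-1)!}\prod_{l=1}^{m-1}(z-\mu_l).
\]
By \eqref{eq:vol}, $V(z,\mu)=Q(z,\mu)V(\mu)$ whenever $z\ge\mu_1$.

In \eqref{eq:RSK}, first integrate out the rows with $|j|>i$. This produces the factor $V(\lambda^{(i)})V(\lambda^{(-i)})$. Next, discard the constraints $z_{\pm(j+1)}\ge\lambda_2^{(\pm j)}$ for $0\le j<i$, but keep their consequences $z_{\pm i}\ge\lambda_2^{(\pm i)}$. This can only increase the integral. The rows with their first entries deleted now satisfy exactly the interlacing constraints for a square of side $n-1$, and they carry the corresponding weight. Let $\EE'$ denote expectation for the array of that smaller square. We obtain
\begin{equation}\label{eq:preCS}
\pi\le e^{-z_0}\,\one\{z_0\ge z_{\pm1}\ge\dots\ge z_{\pm i}\}\;\EE'\big[Q(z_i,\lambda^{(i)})\,Q(z_{-i},\lambda^{(-i)})\big].
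\end{equation}

Under $\EE'$, the rows $\lambda^{(\pm i)}$ have the density \eqref{eq:LUE} with $m-1$ in place of $m$ and the same $i$. Integrating \eqref{eq:LUE} over $\mu_2,\dots,\mu_m$ therefore gives
\begin{equation}\label{eq:f}
f(z)=\frac{(m-1)!}{(n-1)!}\,z^ie^{-z}\,\EE'\big[Q(z,\lambda^{(\pm i)})^2\big].
\end{equation}
Equivalently, $\EE'[Q(z,\lambda^{(\pm i)})^2]=4^{-i}e^z\kappa(z)^2$. The Cauchy--Schwarz inequality applied to \eqref{eq:preCS} now yields \eqref{eq:density}.

Finally, \eqref{eq:f} shows that $\kappa(z)^2$ is a constant multiple of
\[
e^{-z}\int\one\{z\ge\mu_1\ge\dots\ge\mu_{m-1}\ge0\}\,\Delta(z,\mu)^2\prod_l\mu_l^ie^{-\mu_l}\dif\mu .
\]
The integrand is jointly log-concave in $(z,\mu)$, so $\kappa$ is log-concave by Pr\'ekopa's theorem \cite{Pre73}. The same observation for largest eigenvalues is made in \cite{BKM}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}.}\label{sec:main}

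\section*{Outline}

Lemma \ref{lm:profile} describes the profile $(z_j)$ conditioned on a large value of $X_n$. In Section \ref{sec:after} we restart the evolution from this profile. This gives the conditional probability of further exceedances. In Section \ref{sec:grid} we sum over the last exceedance on a grid of times, a device that goes back to O'Brien \cite{OBr87} and Albin \cite{Alb90} for stationary processes. The restart inequality \eqref{eq:restart} then removes the grid, with no need for a modulus of continuity. In Section \ref{sec:long} the same inequality, together with positive association, takes us from short windows to arbitrary ones.

We call a sequence of pairs $(n,u)$ \emph{admissible} if $u\to\infty$ and $n\ge e^{u^2}$. All limits are taken along such sequences. Since $e^{-\frac43u^{3/2}}=n^{-o(1)}$, (P1) and \eqref{eq:TW} show that the event $A_n:=\{X_n>u\}$ satisfies
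\begin{equation}\label{eq:An}
\prob(A_n)\sim\frac{e^{-\frac43u^{3/2}}}{16\pi u^{3/2}}.
\end{equation}
For integer $n$ we introduce the local time scale $N$, the level $h$ and the rescaled profile
\begin{equation}
N:=nu^{-3/2},\qquad h:=4n+u\sigma_n,\qquad \varphi_n\Big(\frac j{\chi_N}\Big):=\frac{z_j+2|j|-h}{\sigma_N},\quad |j|<n.
\end{equation}
We extend $\varphi_n$ by linear interpolation. Note that $N\to\infty$, that $\sigma_N=\sigma_n/\sqrt u$, and that $A_n=\{\varphi_n(0)>0\}$.

\begin{lm}\label{lm:profile}
Along an admissible sequence and conditioned on $A_n$, the function $\varphi_n$ converges in law to $\varphi$, uniformly on compact sets. Moreover, its global maximum $\max\varphi_n$ converges in law to $\max\varphi$.
\end{lm}

\begin{rmk}
For the KPZ fixed point, the tent shape is due to Ganguly and Hegde \cite{GH22}, and the local limit \eqref{eq:tent} is due to Liu and Zhang \cite{LZ25}. We need the lattice version at a growing level, together with control of the global maximum. The proof, given in Section \ref{sec:profile}, does not use those results.
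\end{rmk}

We also need two rough bounds, which are proved in the Appendix.

\begin{lm}\label{lm:rough}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item[(a)] If $k^{-1/3}\le\theta\le1/4$, $R\ge0$ and $y\in\realR$, then
\[
\prob\Big(\sup_{a\ge k+Rk^{2/3}}\bar G(a,k)>y\Big)\le C\exp\big(-\theta y-R+Ck\theta^3\big).
\]
\item[(b)] If $m\ge1$ is an integer and $u\ge0$, then $\prob(\max_{m\le k\le2m}X_k>u)\le Ce^{-u/2}$.
\end{enumerate}
\end{lm}

\subsection{The evolution after a large height.}\label{sec:after}

\begin{lm}\label{lm:after}
Let $(n,u)$ be admissible.
\begin{enumerate}
\item[(a)] If $k_1,\dots,k_K$ are integers with $k_r/N\to t_r\in(0,\infty)$, then
\[
\prob\big(X_{n+k_r}\le u\text{ for all } r\le K\mid A_n\big)\to\prob\big(Y(t_r)\le t_r/3\text{ for all } r\le K\big).
\]
\item[(b)] There are absolute constants $t_*,c,C$ with the following property. If $t\ge t_*$ is fixed and $\mathcal K$ is a set of at most $u^5$ integers $k\ge tN$, then
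\[
\prob\big(X_{n+k}>u\text{ for some }k\in\mathcal K\mid A_n\big)\le\prob\big(\max\varphi\ge t/8\big)+C\sum_{k\in\mathcal K}e^{-ck/N}+o(1).
\]
\end{enumerate}
\end{lm}

\begin{proof}
For $k\ge1$ and $j\ge0$ define
\begin{align*}
D_k^+(j)&:=G\big((n+1,n-j)\to(n+k,n+k)\big)-2j-4k,\\
D_k^-(j)&:=G\big((n-j,n+1)\to(n+k,n+k)\big)-2j-4k.
\end{align*}
These variables are independent of the weights in $[1,n]^2$, and hence of $\varphi_n$ and $A_n$. For fixed $k$, each process $D_k^\pm(\cdot)$ has the law of $j\mapsto\bar G(k+j+1,k)+2$. So Lemma \ref{lm:rough}(a) applies to it, with a larger $C$.

Splitting a path at its exit from the square gives the composition law
\begin{equation}\label{eq:comp}
Y_{n,k}:=\frac{G(n+k,n+k)-4k-h}{\sigma_N}=\max_{\pm}\max_{0\le j<n}\Big\{\varphi_n\Big(\pm\frac j{\chi_N}\Big)+\frac{D_k^\pm(j)}{\sigma_N}\Big\}.
\end{equation}
The event $X_{n+k}>u$ is the event $\sigma_NY_{n,k}>\gamma_k$, where $\gamma_k:=u(\sigma_{n+k}-\sigma_n)$.

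(a) The starting point of $D^\pm_k(\lfloor x\chi_N\rfloor)$ lies within $O(\chi_N)=o(N)$ of the corner $(n,n)$ when $x$ is bounded. By (P4), the functions $D_{k_r}^\pm(\lfloor x\chi_N\rfloor)/\sigma_N$ therefore converge jointly to $\LL(\pm x,0;0,t_r)$, uniformly on compact sets of $x\ge0$. Combining this with Lemma \ref{lm:profile}, we see that the maxima in \eqref{eq:comp} restricted to $j\le R\chi_N$ converge jointly to $\max_{|x|\le R}\{\varphi(x)+\LL(x,0;0,t_r)\}$.

It remains to discard the larger values of $j$. Lemma \ref{lm:rough}(a) with $\theta=k^{-1/3}$ gives
\[
\prob\Big(\sup_{j\ge R'k^{2/3}}D_k^\pm(j)>-\frac{R'}2k^{1/3}\Big)\le Ce^{-R'/2}.
\]
Also, $\max\varphi_n$ is tight under the conditional law. So the maximum over $j>R\chi_N$ in \eqref{eq:comp} tends to $-\infty$ in probability when $n\to\infty$ and then $R\to\infty$. Hence $(Y_{n,k_r})_{r\le K}$ converges in law to $(Y(t_r))_{r\le K}$.

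The thresholds satisfy
\[
\frac{\gamma_{k_r}}{\sigma_N}=u^{3/2}\Big(\big(1+u^{-3/2}k_r/N\big)^{1/3}-1\Big)\to\frac{t_r}3 .
\]
Each $Y(t_r)$ has a continuous distribution, because it contains the independent summand $\mathsf E$. This proves (a).

(b) Since $2^{1/3}-1>1/4$, concavity of the cube root gives
\[
\gamma_k\ge\frac{k}{4N}\,\sigma_N\quad\text{if } k\le n,\qquad\qquad \gamma_k\ge\frac u4\,\sigma_k\ge\frac{u^{3/2}}4\,\sigma_N\quad\text{if } k>n.
\]
For large $u$, both bounds are at least $t\sigma_N/4$ when $k\in\mathcal K$. Put $D_k^*=\max_\pm\sup_{j\ge0}D_k^\pm(j)$. On the event $\max\varphi_n<t/8$, an exceedance at $n+k$ forces $D^*_k>\gamma_k/2$, by \eqref{eq:comp}.

For $k\le n$, apply Lemma \ref{lm:rough}(a) with $\theta=\epsilon N^{-1/3}$, where $\epsilon$ is a small absolute constant. This choice is allowed once $t\ge t_*:=\epsilon^{-3}$. We get
\[
\prob(D_k^*>\gamma_k/2)\le C\exp\big(-(\epsilon/4-C\epsilon^3)k/N\big)\le Ce^{-ck/N}.
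\]
For $k>n$, take $\theta=k^{-1/3}$ to get $\prob(D_k^*>\gamma_k/2)\le Ce^{-u/4}$. These terms contribute at most $Cu^5e^{-u/4}=o(1)$ in total. A union bound and Lemma \ref{lm:profile} complete the proof.
\end{proof}

\subsection{Short windows.}\label{sec:grid}
From now on $n$ may be any real number. Given $\delta>0$, $u$ and $S$, define the grid
\begin{equation}\label{eq:grid}
n_\ell:=\big\lceil n\exp(\ell\delta u^{-3/2})\big\rceil,\qquad 0\le\ell\le L,
\end{equation}
where $L$ is the last index with $n_\ell\le ne^S$.

\begin{lm}\label{lm:grid}
Fix $\delta>0$. If $(n,u)$ is admissible, $Su^{3/2}\to\infty$ and $S\le2u^2$, then
\[
\frac{16\pi}{S}\,e^{\frac43u^{3/2}}\,\prob\Big(\max_{\ell\le L}X_{n_\ell}>u\Big)\to\HH_\delta .
\]
Moreover, $\HH_\delta>0$ for large $\delta$.
\end{lm}

\begin{proof}
We have $L\sim Su^{3/2}/\delta$, so $L\to\infty$ and eventually $L\le u^5$. Decomposing according to the last exceedance gives
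\begin{equation}\label{eq:last}
\prob\Big(\max_{\ell\le L}X_{n_\ell}>u\Big)=\sum_{\ell=0}^L\prob(A_{n_\ell})\,\rho_\ell,\qquad \rho_\ell:=\prob\big(X_{n_{\ell+r}}\le u\text{ for }1\le r\le L-\ell\mid A_{n_\ell}\big).
\end{equation}
Choose any sequence of indices $\ell\le L-\sqrt L$. Then $(n_\ell,u)$ is admissible. Put $N=n_\ell u^{-3/2}$ and $k_r=n_{\ell+r}-n_\ell$. We have $k_r/N\to r\delta$ for each fixed $r$, and for large $n$ we have $k_r/N\ge r\delta/2$ for all $r\ge1$.

Fix an integer $K\ge0$ with $(K+1)\delta/2\ge t_*$. Apply Lemma \ref{lm:after}(a) to the indices $r\le K$ and Lemma \ref{lm:after}(b) to the indices $r>K$. This yields
\begin{equation}\label{eq:rho}
\limsup\Big|\rho_\ell-\prob\Big(Y(r\delta)\le\frac{r\delta}3\text{ for }1\le r\le K\Big)\Big|\le\prob\Big(\max\varphi\ge\frac{(K+1)\delta}{16}\Big)+C\sum_{r>K}e^{-cr\delta/2}.
\end{equation}
Letting $K\to\infty$ shows that $\rho_\ell\to\delta\HH_\delta$. The sequence of indices was arbitrary, so the convergence is uniform in $\ell\le L-\sqrt L$. For the same reason, \eqref{eq:An} holds for $A_{n_\ell}$ uniformly in $\ell$. The last $O(\sqrt L)$ terms of \eqref{eq:last} are negligible, and the limit follows.

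For large $\delta$ we may take $K=0$ in \eqref{eq:rho}, and the right side is then at most $1/2$. Hence $\delta\HH_\delta\ge1/2$.
\end{proof}

Write $P(n,u,S):=\prob(\max_{n\le k\le ne^S}X_k>u)$.

\begin{lm}\label{lm:short}
The limit $\HH=\lim_{\delta\downarrow0}\HH_\delta$ exists and lies in $(0,\infty)$. If $(n,u)$ is admissible, $Su^{3/2}\to\infty$ and $S\le u^2$, then $P(n,u,S)\sim S\,\Theta(u)$.
\end{lm}

\begin{proof}
Put $\mathcal R=16\pi S^{-1}e^{\frac43u^{3/2}}P(n,u,S)$. Lemma \ref{lm:grid} gives $\liminf\mathcal R\ge\sup_{\delta>0}\HH_\delta>0$.

For the upper bound fix a small $\delta$, and put
\[
u':=u-\delta^{1/4}u^{-1/2},\qquad S':=S+2\delta(u')^{-3/2}.
\]
Form the grid \eqref{eq:grid} with the parameters $u'$ and $S'$. For large $n$, every integer $k\in[n,ne^S]$ has a first grid point $k'\ge k$, and $m:=k'-k\le2\delta k'u^{-3/2}$. Consequently
\[
u\sigma_k\ge u\sigma_{k'}-2\delta u^{-1/2}\sigma_{k'},\qquad \sigma_m\le(2\delta)^{1/3}u^{-1/2}\sigma_{k'}.
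\]

Condition on the event that $k$ is the first exceedance of $u$ in $[n,ne^S]$. This event depends only on the weights in $[1,k]^2$. By \eqref{eq:restart},
\[
X_{k'}>u-u^{-1/2}\big(2\delta+(2\delta)^{1/3}(X'_m)_-\big),
\]
where $X'_m$ is an independent copy of $X_m$ and $X'_0=0$. By (P2), the right side is at least $u'$ with probability at least $1-\epsilon(\delta)$. Here $\epsilon(\delta)$ does not depend on $m$, and it tends to $0$ as $\delta\to0$. Summing over $k$, we find
\[
(1-\epsilon(\delta))\,P(n,u,S)\le\prob\Big(\max_{\ell\le L}X_{n_\ell}>u'\Big).
\]
We have $S'\sim S$ and $\frac43u^{3/2}-\frac43(u')^{3/2}\to2\delta^{1/4}$. So Lemma \ref{lm:grid} gives
\[
\sup_{\delta'>0}\HH_{\delta'}\le\liminf\mathcal R\le\limsup\mathcal R\le\frac{e^{2\delta^{1/4}}}{1-\epsilon(\delta)}\,\HH_\delta .
\]
The right side is finite because $\HH_\delta\le1/\delta$. Letting $\delta\to0$ shows that $\HH_\delta$ and $\mathcal R$ both converge to $\sup_{\delta'}\HH_{\delta'}$.
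\end{proof}

\subsection{Long windows.}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal E$ be the event that $X_k\le u$ for all $k\in[n,ne^S]$. To prove \eqref{eq:mainLPP}, it is enough to show that
\begin{equation}\label{eq:goal}
-\log\prob(\mathcal E)\sim S\,\Theta(u)
\end{equation}
along every admissible sequence with $Su^{3/2}\to\infty$. When $S\le u^2$ we have $S\Theta(u)\to0$, and \eqref{eq:goal} is Lemma \ref{lm:short}. After passing to a subsequence, we may therefore assume $S>u^2$.

\medskip
\noindent\textit{Lower bound on $\prob(\mathcal E)$.} The events $\{X_k\le u\}$ are decreasing in the weights. By the Harris inequality and Lemma \ref{lm:short},
\[
\prob(\mathcal E)\ge\prod_{j=0}^{\lceil S/u\rceil-1}\big(1-P(ne^{ju},u,u)\big)=\exp\big(-(1+o(1))S\Theta(u)\big).
\]

\medskip
\noindent\textit{Upper bound on $\prob(\mathcal E)$.} Put $J=\lfloor S/u\rfloor-1$ and $m_j=\lceil ne^{ju}\rceil$ for $0\le j\le J$, and let $r_j=m_{j+1}-m_j$. Let $X^j_r$, for $1\le r\le r_j$, be the copy of $X_r$ built from the weights in $(m_j,m_j+r]^2$. For $0\le j<J$ define
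\[
E_j:=\big\{X^j_r>u+u^{-1}\text{ for some } r\in[u^7m_j,\,r_j]\big\},\qquad g_j:=\one\{X_{m_j}\ge-u\}.
\]
The window in $E_j$ has logarithmic length $u-7\log u+o(1)$. The pair $(u^7m_j,u+u^{-1})$ is admissible, and $\Theta(u+u^{-1})\sim\Theta(u)$. So Lemma \ref{lm:short} gives
\begin{equation}\label{eq:p}
p:=\min_{j<J}\prob(E_j)\sim u\,\Theta(u).
\end{equation}

Suppose that $g_j=1$ and that $E_j$ occurs at the index $r$. Put $k=m_j+r$. For $u\ge8$ we have $\sigma_r\ge2u^2\sigma_{m_j}$, so \eqref{eq:restart} gives
\[
\sigma_kX_k>-u\sigma_{m_j}+(u+u^{-1})\sigma_r\ge u(\sigma_{m_j}+\sigma_r)\ge u\sigma_k.
\]
Thus $\one_{\mathcal E}\le\prod_{j<J}(1-g_j\one_{E_j})$.

Let $\mathcal F_j$ be generated by the weights in $[1,m_j]^2$. Then $g_j$ is $\mathcal F_j$-measurable, while $E_j$ belongs to $\mathcal F_{j+1}$ and is independent of $\mathcal F_j$. Since $e^p(1-p)\le1$, we have $\EE[e^{pg_j}(1-g_j\one_{E_j})\mid\mathcal F_j]\le1$. Writing $Z=\sum_{j<J}(1-g_j)$, we conclude that
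\begin{equation}\label{eq:super}
\EE\big[\one_{\mathcal E}\,e^{p(J-Z)}\big]\le1.
\end{equation}

Next we bound $Z$. The variables $\xi_0=(X_{m_0})_-$ and $\xi_{l+1}=(X^l_{r_l})_-$ are independent, and (P2) gives $\EE e^{\xi_l}\le C$. Iterating \eqref{eq:restart} and using $\sigma_{m_l}\le\sigma_{m_{l+1}}/2$, we get $(X_{m_j})_-\le\sum_{l\le j}2^{l-j}\xi_l$. Hence
\[
uZ\le\sum_{j<J}(X_{m_j})_-\le2\sum_{l<J}\xi_l .
\]
Since $2p\le1$, Jensen's inequality gives $\EE e^{upZ}\le\prod_{l<J}(\EE e^{\xi_l})^{2p}\le e^{CpJ}$.

Now apply H\"older's inequality with the exponents $(u+1)/u$ and $u+1$, and use \eqref{eq:super}:
\[
\prob(\mathcal E)\le\Big(\EE\big[\one_{\mathcal E}e^{p(J-Z)}\big]\Big)^{\frac u{u+1}}\Big(\EE\, e^{-up(J-Z)}\Big)^{\frac1{u+1}}\le\exp\Big(-\frac{u-C}{u+1}\,pJ\Big).
\]
By \eqref{eq:p}, $pJ\sim S\Theta(u)$. This proves \eqref{eq:goal}, and with it \eqref{eq:mainLPP}.

\medskip
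\noindent\textit{The KPZ fixed point.} For fixed $S$, (P4) implies that
\begin{equation}\label{eq:maxconv}
\max_{n\le k\le ne^S}X_k\ \Longrightarrow\ \max_{1\le t\le e^S}t^{-1/3}\rH(0,t),\qquad n\to\infty.
\end{equation}
Apply \eqref{eq:mainLPP} at a level $u'>u$ that is a continuity point of the limit law. Letting $n\to\infty$ and then $u'\downarrow u$ gives \eqref{eq:mainFP}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:DE} and \ref{thm:persistence}.}

\begin{proof}[Proof of Theorem \ref{thm:DE}]
Define $u$ by $\frac43u^{3/2}=\log\log n+y$, so that $\Theta(u)\log n=\HH e^{-y}/(16\pi)$. For the KPZ fixed point, apply \eqref{eq:mainFP} with $S=\log n$. For last passage percolation, apply \eqref{eq:mainLPP} to the window $[e^{u^2},n]$, whose logarithmic length is $\log n-u^2\sim\log n$. The remaining indices $k\le e^{u^2}$ are covered by $O(u^2)$ dyadic blocks. By Lemma \ref{lm:rough}(b), they contain an exceedance with probability $O(u^2e^{-u/2})=o(1)$.
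\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persistence}]
Let $a(S)$ be the probability in \eqref{eq:mainFP}. Apply the Harris inequality to the windows $[n,ne^S]$ and $[ne^S,ne^{S+S'}]$, and use \eqref{eq:maxconv}. This gives $a(S+S')\ge a(S)a(S')$ for all but countably many $u$, and then for all $u$ by right-continuity. For large $u$, the function $a$ is positive by \eqref{eq:mainFP}, and it is nonincreasing. So $\vartheta(u)=\lim_{S\to\infty}-S^{-1}\log a(S)$ exists by Fekete's lemma. Finally, \eqref{eq:mainFP} shows that $|\vartheta(u)/\Theta(u)-1|\le\varepsilon$ for $u\ge u_0$.
\end{proof}

\section{Proof of Lemma \ref{lm:profile}}\label{sec:profile}

Fix $R>0$, and put $i=\lceil R\chi_N\rceil$ and $R_n=i/\chi_N$. Then $R_n\to R$ and $i\asymp n^{2/3}/u$. Constants in this section may depend on $R$. We will show that the upper bound of Proposition \ref{prop:density}, restricted to $A_n$, has asymptotically the correct total mass. No matching lower bound on the density is then needed.

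\subsection{Estimates on the weight $\kappa$.}
Define
\[
K_n(y):=\Big(\frac{\sigma_N}{\prob(A_n)}\Big)^{1/2}\kappa(h-2i+\sigma_Ny).
\]

\begin{lm}\label{lm:K}
We have $K_n(y)\to\sqrt2\,e^{-y-R}$, uniformly on compact sets. Moreover, for large $n$, $K_n(y)\le Ce^{-y+|y|/2}$ for all $y\in\realR$.
\end{lm}

\begin{proof}
Fix $y$, and put $z=h-2i+\sigma_Ny=4n-2i+u\sigma_n+y\sigma_N$. In the notation of (P1),
\[
\mu_{n-i,n}=4n-2i+O(i^2/n),\qquad \sigma_{n-i,n}=\sigma_n(1+O(i/n)).
\]
Since $i^2/(n\sigma_n)=O(u^{-2})$ and $ui/n=O(n^{-1/3})$, it follows that
\[
\frac{z-\mu_{n-i,n}}{\sigma_{n-i,n}}=u+\frac y{\sqrt u}+O(u^{-2}).
\]
Now (P1) and \eqref{eq:TW} give $\sigma_nf(z)\sim(8\pi u)^{-1}e^{-\frac43u^{3/2}}e^{-2y}$. Dividing by \eqref{eq:An}, we obtain
\begin{equation}\label{eq:ratio}
\frac{\sigma_Nf(z)}{\prob(A_n)}\to2e^{-2y}.
\end{equation}

We turn to the product in \eqref{eq:kappa}. Taylor expansion, together with $i^3/n^2=O(u^{-3})$, gives
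\[
\sum_{k=1}^i\log\Big(1-\frac kn\Big)=-\frac{i^2}{2n}+o(1),\qquad i\log\frac z{4n}=-\frac{i^2}{2n}+\frac{iu\sigma_n}{4n}+o(1).
\]
Also $iu\sigma_n/(4n)=R_n\chi_N\sigma_N/(4N)=2R_n$. Hence the product converges to $e^{-2R}$. Combined with \eqref{eq:ratio}, this proves the pointwise convergence of $K_n$.

By Proposition \ref{prop:density}, $\log K_n$ is concave, so the convergence is uniform on compact sets. For large $n$, the chords of $\log K_n$ over $[-1,0]$ and $[0,1]$ have slopes in $[-3/2,-1/2]$. Outside $[-1,1]$, a concave function lies below the extensions of these chords. This gives the global bound.
\end{proof}

\subsection{Estimates near the corner.}
Let $\nu_n$ be the measure on vectors $(z_{-i},\dots,z_i)$ with density
\[
\frac{\one\{z_0>h\}}{\prob(A_n)}\,q\cdot\kappa(z_i)\kappa(z_{-i}).
\]
By Proposition \ref{prop:density}, $\nu_n$ dominates the conditional law of this vector given $A_n$.

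For fixed $z_0$, the function $q$ is the density of a two-sided walk whose decrements are independent exponential variables of mean $2$. Let $W_n$ be this walk, started at $0$ and then centered and rescaled in the same way as $\varphi_n$. The decrements have variance $4$, and $\sigma_N^2=2\chi_N$. So Donsker's theorem gives $W_n\Rightarrow\sqrt2B$. Moreover, $\limsup_n\EE e^{s|W_n(\pm R_n)|}<\infty$ for every fixed $s$.

For a bounded continuous function $\Phi$ on $C[-R,R]$, the substitution $z_0=h+\sigma_Ny$ gives
\begin{equation}\label{eq:nu}
\int\Phi(\varphi_n)\dif\nu_n=\int_0^\infty\EE\Big[\Phi(y+W_n)\,K_n\big(y+W_n(R_n)\big)\,K_n\big(y+W_n(-R_n)\big)\Big]\dif y .
\end{equation}
By Lemma \ref{lm:K}, the product of the two weights is at most
\[
Ce^{-y}\exp\Big(\tfrac32|W_n(R_n)|+\tfrac32|W_n(-R_n)|\Big).
\]
This provides uniform integrability in the expectation and domination in $y$. So \eqref{eq:nu} converges to
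\[
\int_0^\infty2e^{-2y}\,\EE\Big[\Phi(y+\sqrt2B)\,e^{-\sqrt2B(R)-R}\,e^{-\sqrt2B(-R)-R}\Big]\dif y=\EE\,\Phi(\varphi),
\]
where the equality is the Cameron--Martin formula.

Taking $\Phi=1$ shows that the total mass of $\nu_n$ tends to one. Since $\nu_n$ dominates the conditional law, which has mass one, the difference of the two measures tends to zero in total variation. Therefore $\EE[\Phi(\varphi_n)\mid A_n]\to\EE\,\Phi(\varphi)$. As $R$ is arbitrary, this proves the first assertion of Lemma \ref{lm:profile}.

\subsection{Estimates far from the corner.}
We use resampling and monotonicity, in the manner of Corwin and Hammond \cite{CH14}. A second high point far from the corner would hold the profile up in between, and the tent shape rules this out.

Fix $j$ with $i<j<n$, and condition on all entries of the array \eqref{eq:RSK} except $z_1,\dots,z_{j-1}$. These variables are then uniformly distributed on the set
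\[
\{z_0\ge z_1\ge\dots\ge z_j\}\cap\{z_l\ge\lambda_2^{(l-1)}\text{ for }1\le l<j\}.
\]
The uniform law on the first set is that of the order statistics of $j-1$ uniform points in $[z_j,z_0]$. Its density is the normalized indicator of a sublattice of $\realR^{j-1}$, so it is positively associated by the FKG inequality \cite{KR80}. The second set is increasing. Consequently $z_i$ stochastically dominates
\[
(1-\beta)z_0+\beta z_j,\qquad \beta\sim\mathrm{Beta}(i,j-i).
\]

Suppose that $z_0>h$ and $z_j>h-2j$. The last display is then larger than $h-2j\beta$. The variable $2j\beta$ has mean $2i$ and variance at most $4i$. By Chebyshev's inequality, $z_i+2i-h\ge-\sqrt{8i}$ with conditional probability at least $1/2$. In rescaled form this event is $\varphi_n(R_n)\ge-2\sqrt{R_n}$.

Now consider the event that $A_n$ occurs and that $j$ is the largest index with $\varphi_n(j/\chi_N)>0$. It depends only on $z_0$ and $z_j,\dots,z_{n-1}$, which are among the conditioned entries. Summing over $j>i$ gives
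\[
\prob\Big(\max_{j>i}\varphi_n(j/\chi_N)>0\;\Big|\;A_n\Big)\le2\,\prob\big(\varphi_n(R_n)\ge-2\sqrt{R_n}\;\big|\;A_n\big).
\]
By the previous subsection, the right side converges to $2\prob(\mathsf E+\sqrt2B(R)\ge2R-2\sqrt R)$. This tends to $0$ as $R\to\infty$. By symmetry, the same bound holds for the indices $j<-i$.

On $A_n$ we have $\varphi_n(0)>0$. So the maximum of $\varphi_n$ is attained in $[-R_n,R_n]$, except on an event whose conditional probability vanishes when $n\to\infty$ and then $R\to\infty$. Together with the locally uniform convergence, this gives $\max\varphi_n\Rightarrow\max\varphi$. The proof of Lemma \ref{lm:profile} is complete. \qed

\begin{thebibliography}{BGHK21}
\small
\bibitem[Alb90]{Alb90} J. M. P. Albin. On extremal theory for stationary processes. \emph{Ann. Probab.} 18, 1990.
\bibitem[BBD08]{BBD08} J. Baik, R. Buckingham and J. DiFranco. Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} 280, 2008.
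\bibitem[BT26]{BT26} J. Baik and T. Tripathi. One-point fluctuations for exponential last passage percolation under upper-tail conditioning. arXiv:2608.20552.
\bibitem[BBBK24]{BBBK24} J. Baslingker, R. Basu, S. Bhattacharjee and M. Krishnapur. Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation. Preprint, 2024.
\bibitem[BKM]{BKM} J. Baslingker, M. Krishnapur and M. Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint.
\bibitem[BB24]{BB24} R. Basu and S. Bhattacharjee. Limit theorems for extrema of Airy processes. Preprint, 2024.
\bibitem[BGHK21]{BGHK21} R. Basu, S. Ganguly, M. Hegde and M. Krishnapur. Lower deviations in $\beta$-ensembles and law of iterated logarithm in last passage percolation. \emph{Israel J. Math.} 242, 2021.
\bibitem[BSS14]{BSS14} R. Basu, V. Sidoravicius and A. Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
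\bibitem[Bor24]{Bor24} F. Bornemann. Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge. arXiv:2403.07628.
\bibitem[Bor26]{Bor26} F. Bornemann. Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge III: generating functions. \emph{SIGMA}, paper 047, 2026.
\bibitem[CP26]{CP26} L. Chen and F. Pu. Gumbel fluctuations of the maximum of the Airy$_1$ process. arXiv:2611.23658.
\bibitem[CH14]{CH14} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195, 2014.
\bibitem[DE56]{DE56} D. A. Darling and P. Erd\H{o}s. A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.} 23, 1956.
\bibitem[DG23]{DG23} S. Das and P. Ghosal. Law of iterated logarithms and fractal properties of the KPZ equation. \emph{Ann. Probab.} 51, 2023.
\bibitem[DGL22]{DGL22} S. Das, P. Ghosal and Y. Lin. Long and short time laws of iterated logarithms for the KPZ fixed point. Preprint, 2022.
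\bibitem[Dau24]{Dau24} D. Dauvergne. Wiener densities for the Airy line ensemble. \emph{Proc. Lond. Math. Soc.} 129, 2024.
\bibitem[DOV22]{DOV22} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229, 2022.
\bibitem[DV21]{DV21} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.
\bibitem[ElK06]{ElK06} N. El Karoui. A rate of convergence result for the largest eigenvalue of complex white Wishart matrices. \emph{Ann. Probab.} 34, 2006.
\bibitem[EJS23]{EJS23} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. \emph{Probab. Math. Phys.} 4, 2023.
\bibitem[FL24]{FL24} P. L. Ferrari and M. Liu. Exact decay of the persistence probability in the Airy$_1$ process. Preprint, 2024.
\bibitem[GH22]{GH22} S. Ganguly and M. Hegde. Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method. Preprint, 2022.
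\bibitem[Joh00]{Jo00} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209, 2000.
\bibitem[KK99]{KK99} H. Kallabis and J. Krug. Persistence of Kardar--Parisi--Zhang interfaces. \emph{Europhys. Lett.} 45, 1999.
\bibitem[KR80]{KR80} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities, I. \emph{J. Multivariate Anal.} 10, 1980.
\bibitem[Led18]{Led18} M. Ledoux. A law of the iterated logarithm for directed last passage percolation. \emph{J. Theoret. Probab.} 31, 2018.
\bibitem[LR10]{LR10} M. Ledoux and B. Rider. Small deviations for beta ensembles. \emph{Electron. J. Probab.} 15, 2010.
\bibitem[LLY26]{LLY26} Y. Liu, Z. Liu and H. Ying. Edge behavior of the KPZ fixed point under upper-tail conditioning. arXiv:2611.22770.
\bibitem[LW24]{LW24} Z. Liu and Y. Wang. A conditional scaling limit of the KPZ fixed point with height tending to infinity at one location. \emph{Electron. J. Probab.} 29, 2024.
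\bibitem[LZ25]{LZ25} Z. Liu and R. Zhang. An upper tail field of the KPZ fixed point. \emph{Comm. Math. Phys.}, 2025.
\bibitem[MQR21]{MQR21} K. Matetski, J. Quastel and D. Remenik. The KPZ fixed point. \emph{Acta Math.} 227, 2021.
\bibitem[NZ22]{NZ22} R. Nissim and R. Zhang. Edgeworth-type expansion for the one-point distribution of the KPZ fixed point with a large height at a prior location. arXiv preprint, 2022.
\bibitem[OBr87]{OBr87} G. L. O'Brien. Extreme values for stationary and Markov sequences. \emph{Ann. Probab.} 15, 1987.
\bibitem[OSZ14]{OSZ14} N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras. Geometric RSK correspondence, Whittaker functions and symmetrized random polymers. \emph{Invent. Math.} 197, 2014.
\bibitem[Pic69]{Pic69} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145, 1969.
\bibitem[Pr\'e73]{Pre73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
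\bibitem[Rai00]{Rai00} E. M. Rains. A mean identity for longest increasing subsequence problems. Preprint, 2000.
\bibitem[TS12]{TS12} K. A. Takeuchi and M. Sano. Evidence for geometry-dependent universal fluctuations of the Kardar--Parisi--Zhang interfaces in liquid-crystal turbulence. \emph{J. Stat. Phys.} 147, 2012.
\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma \ref{lm:rough}}

Both parts bound a maximum by a single passage time to a later point. This is a standard argument in last passage percolation; see \cite{BSS14,Led18}.

Take $v=1/2$ and $w=1/2+\theta$ in (P3). For $a\ge b$ and $0<\theta\le1/4$ we obtain
\begin{equation}\label{eq:chernoff}
\begin{split}
\log\EE\, e^{\theta\bar G(a,b)}&\le(a-b)\big(\log(1+2\theta)-2\theta\big)+b\Big(\log\frac{1+2\theta}{1-2\theta}-4\theta\Big)\\
&\le-(a-b)\theta^2+8b\theta^3 .
\end{split}
\end{equation}

\begin{proof}[Proof of (a)]
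Put $\ell=\lceil k^{2/3}\rceil$. There is an absolute constant $C_0$ such that
\begin{equation}\label{eq:half}
\prob\big(\bar G(k+d,k)\ge-C_0k^{1/3}\big)\ge\frac12\qquad\text{for all } k\ge1\text{ and }0\le d\le\ell .
\end{equation}
For large $k$ this follows from (P4). The finitely many remaining cases are covered by increasing $C_0$.

For $r\ge0$ put $a_r=\lceil k+Rk^{2/3}\rceil+r\ell$. Suppose that $\bar G(a,k)>y$ for some $a\in[a_r,a_{r+1})$, and take the first such $a$. This choice depends only on the weights in the first $k$ rows. Apply \eqref{eq:restart} with $a'=k+a_{r+1}-a$ and $b'=k$. By \eqref{eq:half},
\[
\prob\Big(\max_{a_r\le a<a_{r+1}}\bar G(a,k)>y\Big)\le2\,\prob\big(\bar G(a_{r+1}+k,2k)>y-C_0k^{1/3}\big).
\]
By \eqref{eq:chernoff}, the right side is at most
\[
2\exp\big(-\theta y+C_0\theta k^{1/3}-(a_{r+1}-k)\theta^2+16k\theta^3\big).
\]
Since $\theta k^{1/3}\ge1$, we have $\theta k^{1/3}\le k\theta^3$ and $(a_{r+1}-k)\theta^2\ge R+r$. Summing over $r\ge0$ proves (a).
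\end{proof}

\begin{proof}[Proof of (b)]
Condition on the first $k\in[m,2m]$ with $X_k>u$. By \eqref{eq:restart} and (P2), we have $\bar G(2m,2m)\ge(u-C)\sigma_m$ with conditional probability at least $1/2$. Take $\theta=\frac14(2m)^{-1/3}$ in \eqref{eq:chernoff}, so that $\theta\sigma_m=1/2$. Then
\[
\prob\Big(\max_{m\le k\le2m}X_k>u\Big)\le2\,\prob\big(\bar G(2m,2m)\ge(u-C)\sigma_m\big)\le2\,e^{1/8}\,e^{-(u-C)/2}.\qedhere
\]
\end{proof}

\end{document}
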